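\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\DM}{\mathbf{DM}}
\newcommand{\DTM}{\mathbf{DTM}}
\newcommand{\DATM}{\mathbf{DATM}}
\newcommand{\MTM}{\mathbf{MTM}}
\newcommand{\MATM}{\mathbf{MATM}}
\newcommand{\Db}{\mathbf{D}^{\mathrm b}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\Sim}{\mathcal{P}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\pH}{{}^{\mathrm p}\mathrm{H}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Tw}[1]{T_{\langle #1\rangle}}
\DeclareMathOperator{\Hom}{Hom}
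\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\gr}{gr}

\title{Mixed Artin-Tate motives over number rings\\ via their simple objects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Scholbach's structure theorem for Tate and Artin-Tate motives over an open subscheme $S$ of the spectrum of a number ring. It rests on one vanishing statement for morphisms between motives of regular finite $S$-schemes, with ramification allowed. The motivic $t$-structure and the weight filtration then both come from reordering an iterated extension, and the exactness properties can be read off from generators. No gluing is needed. The argument also shows that the cohomological dimension of mixed Artin-Tate motives over $S$ is one, rather than two.
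\end{abstract}

Over a number field $F$, Borel's computation of rational $K$-theory makes it possible to construct abelian categories of mixed Tate and Artin-Tate motives unconditionally. This was done by Levine \cite{Levine} and Wildeshaus \cite{Wildeshaus}. Scholbach \cite{Scholbach} extended the theory to non-empty open subschemes $S\subset\Spec\mathcal O_F$, and showed that the resulting categories behave like perverse sheaves on a curve. His construction starts from an auxiliary $t$-structure on unramified motives and derives a second $t$-structure from it. The latter is glued with the $t$-structure over finitely many closed points, and then the set of these points is allowed to grow. Weights are treated afterwards by a separate study of subquotients.

In this paper we begin with the objects that will turn out to be simple, and obtain everything else from them. As in \cite{Scholbach}, we work with rational coefficients in the categories of Cisinski and D\'eglise \cite{CD}. The triangulated category $\DATM(S)$ is generated by the direct summands of the motives $\phi_*\one(n)$, for finite maps $\phi:V\to S$ and $n\in\Z$. For $\DTM(S)$ one only takes $V=S$ and the closed points of $S$. The result to be proven is \cite[Theorem 0.1]{Scholbach}, in the following slightly sharper form.

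\begin{theorem}\label{main}
Let $T$ stand for $\DTM$ or $\DATM$. Let $j:S'\to S$ be a dense open immersion, $i:Z\to S$ the immersion of finitely many closed points, $f:V\to S$ a finite map with $V$ regular of pure dimension one, and $\eta$ the generic point of $S$.
\begin{enumerate}[(1)]
\item The categories $T(-)$ are preserved by $j_!$, $j_*$, $j^*$, $i_*$, $i^*$, $i^!$, $f^*$, $f^!$, $\eta^*$, by Verdier duality $D$ and by tensor products. Artin-Tate motives are also preserved by $f_*$.
\item There is a bounded, hence non-degenerate, motivic $t$-structure on $T(S)$. We write $T^0(S)$, or $\MTM(S)$ and $\MATM(S)$, for its heart.
\item The functors $j_!$, $j_*$, $j^*$, $i_*$, $f^*$, $f^!$, $\eta^*[-1]$, $D$ and, in the Artin-Tate case, $f_*$ are exact. The functors $i^*$ and $i^!$ have cohomological amplitude $[-1,0]$ and $[0,1]$.
\item The heart has cohomological dimension one, and its inclusion extends to a triangulated equivalence $\Db(T^0(S))\cong T(S)$.
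\item An object of $T(S)$ whose restrictions to all closed points vanish is zero.
\item Objects of $T^0(S)$ carry a strict functorial weight filtration, which refines the weight truncation triangles in the sense of Bondarko.
\end{enumerate}
\end{theorem}

Statement (4) differs from \cite{Scholbach}, where the cohomological dimension of $\MATM(S)$ is said to be two. What is proven there, in Proposition 4.4, is the upper bound two. That bound follows from (4), but it is not attained. The exactness of $f^*$ and $f^!$ in (3) is stated in \cite{Scholbach} only for \'etale $f$.

\begin{proof}[Plan of the proof]
Let $\phi:X\to S$ be finite with $X$ regular and connected. We give the motive $\phi_*\one(n)[\dim X]$ the weight $\dim X-2n$, and call a motive pure if it is a summand of a sum of such motives of equal weight. Proposition \ref{key} says that the pure motives of a given weight form a semisimple category, and that a non-zero map $P\to Q[k]$ between pure motives either has $k=0$ and preserves the weight, or has $k=1$ and lowers it. Its proof consists in normalizing a fiber product and applying the theorems of Borel and Quillen.

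Every object of $T(S)$ is an iterated extension of shifts of simple pure motives. By the proposition, the factors can be sorted by degree and, within each degree, by weight (Lemma \ref{sort}). The order of the degrees gives (2), see Theorem \ref{tstructure}. The order of the weights gives (6), see Theorem \ref{weights}. Statement (4) reflects the absence of maps with $k\geq2$ (Theorem \ref{derived}). Statements (1) and (3) are checked together on generators (Theorem \ref{exact}), and (5) follows by counting composition factors (Proposition \ref{points}).
\end{proof}

Several ingredients are borrowed. The generators with regular domain appear in \cite[Section 5]{Scholbach}, after the $t$-structure has been built. Normalizing their fiber product is a device from the proof of \cite[Lemma 5.9]{Scholbach}, where it is credited to H\'ebert \cite{Hebert} and Bondarko \cite{BondarkoRel}. Bondarko \cite[Theorem 1.2.1]{Bondarko} has shown in general that a suitably semi-orthogonal generating family of semisimple categories yields a $t$-structure with weights; Artin-Tate motives over number fields are among his examples. Proposition \ref{key} provides such a family over $S$. In place of Bondarko's theorem we use the reordering argument of Rickard and Rouquier \cite[Section 3.2]{RR}, with the weight as a second sorting key. The consequences of vanishing in degrees $\geq 2$ are standard, see \cite{CR}. Our contribution is the observation that Proposition \ref{key} holds in the presence of ramification, that it can be proven before any $t$-structure is available, and that it implies the whole theorem. Apart from generalities on $t$-structures \cite[Section 1.3]{BBD}, the results we quote are listed in Section \ref{sec:motives}. No result of \cite{Scholbach} is used in the proofs.

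\section{Geometric motives}\label{sec:motives}

This section fixes notation and states the facts about motives and $K$-theory that we need.

By a \emph{base} we mean the spectrum of a finite field, the spectrum of a number field, or a non-empty open subscheme of the spectrum of the ring of integers of a number field. The letter $B$ denotes any base, and $S$ denotes a one-dimensional one, with generic point $\eta:\Spec F\to S$. A regular connected scheme that is finite over a base is again a base. Over finite disjoint unions of bases, all notions are understood componentwise.

Let $\DM(X)$ be the category of Beilinson motives over $X$ \cite[Section 14.2]{CD}. It is a $\Q$-linear, idempotent complete, closed tensor triangulated category with unit $\one$ and Tate twists $(n)$. It has the following properties.

\begin{description}
\item[Six functors] \cite[2.4.50]{CD}. There are adjoint pairs $(f^*,f_*)$ and, for $f$ separated of finite type, $(f_!,f^!)$. They satisfy base change and the projection formula. We have $f_!=f_*$ for proper $f$ and $f^!=f^*$ for \'etale $f$.

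\item[Localization] \cite[Section 2.3]{CD}. For a closed immersion $i$ with open complement $j$, the functor $i_*$ is fully faithful and there are distinguished triangles
\[ j_!j^*\to\id\to i_*i^*,\qquad i_*i^!\to\id\to j_*j^*. \]
In particular $\DM(X)\cong\DM(X_\red)$.

\item[Purity] \cite[2.4.50, 14.4.1]{CD}. For a finite map $f:B'\to B$ of bases we have $f^!\one\cong\one(-c)[-2c]$, where $c=\dim B-\dim B'$. This is absolute and relative purity applied to a factorization $B'\subset\mathbb A^r_B\to B$.

\item[Continuity] \cite[4.3.4, 14.3.1]{CD}. For geometric motives $M$, $N$ over $S$, such as $\phi_*\one$ with $\phi$ finite, $\Hom_F(\eta^*M,\eta^*N)$ is the colimit of the groups $\Hom_U(M|_U,N|_U)$ over the dense open subschemes $U\subset S$.

\item[Artin motives] \cite[Section 3.4]{Voevodsky}, see also \cite[Proposition 1.4]{Wildeshaus} and \cite[16.1.4]{CD}. Over a finite field or a number field, the direct summands of the motives $\phi_*\one$ with $\phi$ finite are called Artin motives. Their category is equivalent to that of finite-dimensional discrete rational representations of the absolute Galois group. Thus it is semisimple, and $\one$ is simple.

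\item[Realization] \cite[Appendix]{Beilinson}, \cite[Proposition 3.2]{CR}. If an algebraic triangulated category $\mathcal T$ has a bounded $t$-structure with heart $\mathcal A$, the inclusion of $\mathcal A$ extends to a triangulated functor $\Db(\mathcal A)\to\mathcal T$. This applies to all full triangulated subcategories of $\DM(X)$, since $\DM(X)$ embeds into the derived category of a Grothendieck abelian category \cite[Sections 5.3, 14.2]{CD}.
\end{description}

Verdier duality on a base of dimension $d$ is $D=\underline{\Hom}(-,\one(d)[2d])$. If $f$ is a finite map or an open immersion of bases, purity and the projection formula give $Df_!\cong f_*D$ and $Df^*\cong f^!D$.

For a regular scheme $X$ put $\HH^m(X,n)=\Hom_X(\one,\one(n)[m])$. By \cite[14.2.14]{CD}, this is the Adams eigenspace $K_{2n-m}(X)^{(n)}_\Q$.

\begin{lemma}[Borel, Quillen]\label{Ktheory}
For any base $B$ we have $\HH^0(B,0)=\Q$. All other groups $\HH^m(B,n)$ vanish, except possibly those with $m=1$ and $n\geq1$. For a finite field these vanish as well.
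\end{lemma}

\begin{proof}
For finite fields this is Quillen's theorem \cite{Quillen}. For number fields it is the known consequence of Borel's theorem \cite{Borel} recalled in \cite[1.6]{DG}. For $B=S$ it is enough to see that $K_r(S)_\Q\to K_r(F)_\Q$, which respects Adams operations, is injective. For $r>0$, the localization sequence shows that the kernel is a quotient of $\bigoplus_\pp K_r(\mathbb F_\pp)_\Q=0$. For $r=0$ the kernel is $\Pic(S)\otimes\Q$, which vanishes because the class group is finite.
\end{proof}

\section{Pure Artin-Tate motives}\label{sec:pure}

In this section we introduce pure motives and determine in which degrees there can be morphisms between them.

For a finite map $\phi:V\to B$ write $R(V)=R_B(V)=\phi_*\one$. This motive only depends on $V_\red$ and is additive in $V$. By base change, its pullback along a map $B'\to B$ is $R_{B'}(V\times_BB')$.

\begin{definition}[{\cite[Definitions 2.1, 2.2]{Scholbach}}]
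Let $\DATM(B)$ be the triangulated subcategory of $\DM(B)$ generated by the direct summands of all $R(V)(n)$, with $V$ finite over $B$ and $n\in\Z$. Let $\DTM(B)$ be defined in the same way, with $V$ restricted to $B$ and its closed points. We write $T(B)$ for either category.
\end{definition}

\begin{definition}
For $X$ regular, connected and finite over $B$, put $h(X)=R(X)[\dim X]$. The motives $h(X)(n)$, $n\in\Z$, are called \emph{generators}, and the \emph{weight} of $h(X)(n)$ is $\dim X-2n$. A motive is \emph{pure of weight $w$} if it is a direct summand of a finite sum of generators of weight $w$. A \emph{Tate generator} is one for which $X$ is $B$ or a closed point of $B$.
\end{definition}

Singular schemes are dealt with once and for all by the following lemma.

\begin{lemma}\label{normalization}
Let $V$ be finite over $B$ and let $\tilde V$ be the normalization of $V_\red$. There is a distinguished triangle
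\[ R(V)\to R(\tilde V)\to C \]
with $C$ pure of weight $0$. If $V_\red$ is regular, then $C=0$.
\end{lemma}

\begin{proof}
We may assume that $V$ is reduced. The finite map $\nu:\tilde V\to V$ is an isomorphism outside finitely many closed points $x$. By localization, the cone of the unit $\one\to\nu_*\one$ is therefore $\bigoplus_x x_*C_x$. By base change, $C_x$ is the cone of the unit $\one\to R_x(\nu^{-1}(x))$. This map of Artin motives is non-zero, since the fiber is non-empty. Hence it is a split monomorphism, and $C_x$ is a summand of $R_x(\nu^{-1}(x))$. Now push forward to $B$.
\end{proof}

\begin{proposition}\label{key}
\leavevmode
\begin{enumerate}[(i)]
\item Let $P$ and $Q$ be pure motives over $B$ of weights $v$ and $w$. Then $\Hom(P,Q[k])=0$, unless $k=0$ and $v=w$, or $k=1$ and $v>w$.
\item The pure motives of weight $w$ form an abelian category in which every object is a finite direct sum of simple objects.
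\end{enumerate}
\end{proposition}

\begin{proof}
(i) We may assume $P=h(X)(a)$ and $Q=h(Y)(b)$. Put $d=\dim X$, $e=\dim Y$, $n=b-a$ and $V=X\times_BY$. Then $v-w=d-e+2n$, and adjunction for $Y\to B$ gives
\[ \Hom_B(P,Q[k])=\Hom_Y\bigl(R_Y(V),\one(n)[k+e-d]\bigr). \]
For any regular connected scheme $V'$ finite over $Y$, adjunction and purity give
\begin{equation}\label{eq:purity}
\Hom_Y\bigl(R_Y(V'),\one(n)[m]\bigr)=\HH^{m-2c}(V',n-c),\qquad c=e-\dim V'.
\end{equation}

Suppose first that $X$ or $Y$ is the spectrum of a finite field, so that $d+e\leq1$. Then $V_\red$ is a finite union of spectra of finite fields. By \eqref{eq:purity} with $c=e$ and Lemma \ref{Ktheory}, our group vanishes unless $n=e$ and $k+e-d=2e$. In that case $k$ and $v-w$ are both equal to $d+e\in\{0,1\}$, as required.

Otherwise $d=e=\dim B$ and $v-w=2n$. Since $V$ is finite and flat over $Y$, all components of $\tilde V$ have dimension $e$. Lemma \ref{normalization}, applied over $Y$, and \eqref{eq:purity} yield an exact sequence
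\begin{equation}\label{eq:sequence}
\HH^k(\tilde V,n)\to\Hom_B(P,Q[k])\to\Hom_Y(C,\one(n)[k+1]).
\end{equation}
By Lemma \ref{Ktheory}, the left term vanishes unless $k=n=0$, or $k=1$ and $n\geq1$. If $e=0$, then $C=0$. If $e=1$, the right term is by \eqref{eq:purity} a summand of a sum of groups $\HH^{k-1}(\mathbb F_q,n-1)$, so it vanishes unless $k=n=1$. This proves (i).

(ii) After a twist we may assume $w\in\{0,1\}$. Over a field, the pure motives of weight $0$ are the Artin motives, and those of weight $1$ are zero. So let $B=S$. Pushforward from any finite set of closed points is fully faithful. Hence the category of pure motives of weight $0$ is the direct sum of the categories of Artin motives over the closed points.

For $w=1$, let $X$ and $Y$ be regular, connected, one-dimensional and finite over $S$. Let $U\subset S$ be dense and open with complement $i:Z\to S$. By base change and purity,
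\[ i_*i^!R(Y)\cong R(Y\times_SZ)(-1)[-2]. \]
This is a shift of a pure motive of weight $2$. By (i), it receives no non-zero map from any shift of $h(X)$, which has weight $1$. The second localization triangle now shows that
\[ \Hom_S(R(X),R(Y))=\Hom_U(R(X)|_U,R(Y)|_U). \]
By continuity, $\eta^*[-1]$ is a fully faithful functor from pure motives of weight $1$ to Artin motives over $F$. It is essentially surjective, because its source is idempotent complete and every finite extension of $F$ is the function field of some $X$.
\end{proof}

\section{The motivic $t$-structure}\label{sec:t}

We now construct the $t$-structure, for all bases at once.

In the Artin-Tate case, let $\Sim$ be the class of all simple pure motives over $B$. Each of them is a summand of a generator. A Tate generator has endomorphism ring $\HH^0(X,0)=\Q$ and is therefore simple. In the Tate case, ``generator'' will from now on mean Tate generator, and $\Sim$ is the class of these. Write $w(P)$ for the weight of $P\in\Sim$. In both cases Proposition \ref{key} gives, for $P,Q\in\Sim$:
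\begin{enumerate}[(a)]
\item every non-zero map $P\to Q$ is an isomorphism;
\item $\Hom(P,Q[k])=0$ for $k\neq0,1$;
\item $\Hom(P,Q[1])=0$ if $w(P)\leq w(Q)$.
\end{enumerate}

Let $\langle\Sim\rangle\subset\DM(B)$ be the triangulated subcategory generated by $\Sim$. For objects or classes of objects $\mathcal A$ and $\mathcal A'$, let $\mathcal A*\mathcal A'$ be the class of objects $M$ that fit into a distinguished triangle $A\to M\to A'$ with $A\in\mathcal A$ and $A'\in\mathcal A'$. This operation is associative \cite[1.3.10]{BBD}. The empty product consists of the zero objects.

\begin{lemma}[compare {\cite[Section 3.2]{RR}}]\label{sort}
Every $M\in\langle\Sim\rangle$ lies in a class
\[ P_1[k_1]*\dots*P_r[k_r],\qquad P_s\in\Sim, \]
with $k_1\geq\dots\geq k_r$, and with $w(P_s)\leq w(P_{s+1})$ whenever $k_s=k_{s+1}$.
\end{lemma}

\begin{proof}
Without the conditions on the order, the union of these classes is stable under shifts and extensions, so it contains $M$. Choose a presentation of $M$ with minimal $r$. Among these, choose one for which the sequence of pairs $(-k_s,w(P_s))$ has the fewest inversions for the lexicographic order.

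Suppose that two consecutive factors $P[k]$, $Q[l]$ are in the wrong order. This means that $k<l$, or that $k=l$ and $w(P)>w(Q)$. By associativity, they can be replaced by a single object $E$ in a distinguished triangle
\[ P[k]\to E\to Q[l]\xrightarrow{\ \delta\ }P[k+1]. \]
If $k<l$, then $\delta$ is zero or invertible by (a) and (b). If $k=l$, then $\delta=0$ by (c). If $\delta$ is invertible, then $E=0$ and both factors can be deleted. If $\delta=0$, then $E\cong P[k]\oplus Q[l]$ and the two factors can be swapped. Either conclusion contradicts our choice.
\end{proof}

\begin{theorem}\label{tstructure}
The category $T(B)$ equals $\langle\Sim\rangle$ and is closed under direct summands in $\DM(B)$. It has a unique $t$-structure whose heart $T^0(B)$ contains the generators. This \emph{motivic $t$-structure}, whose cohomology functors we denote by $\pH^s$, is bounded and has the following properties.
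\begin{enumerate}[(i)]
\item The simple objects of $T^0(B)$ are the objects of $\Sim$. Every $M\in T^0(B)$ has a composition series $0=M_0\subset\dots\subset M_r=M$ in which $w(M_s/M_{s-1})$ is non-decreasing in $s$.
\item $\Hom(M,N[k])=0$ for all $M,N\in T^0(B)$ and $k\geq2$.
\item Every $M\in T(B)$ is isomorphic to $\bigoplus_s(\pH^sM)[-s]$.
\end{enumerate}
\end{theorem}

\begin{proof}
We work in $\langle\Sim\rangle$ and identify it with $T(B)$ at the end. Let $T^{\leq0}$ and $T^{\geq0}$ consist of the iterated extensions of objects $P[k]$, $P\in\Sim$, with $k\geq0$ and $k\leq0$ respectively. They are stable under $[1]$ and $[-1]$ respectively, and $\Hom(T^{\leq0},T^{\geq0}[-1])=0$ by (b). Lemma \ref{sort} shows that every object lies in $T^{\leq0}*T^{\geq0}[-1]$. So we have a $t$-structure. It is bounded, and its heart contains $\Sim$. If the heart of another $t$-structure contains the generators, it also contains their summands. Its two halves then contain $T^{\leq0}$ and $T^{\geq0}$, which forces equality.

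(i) Let $M$ be in the heart. By Lemma \ref{sort}, $M\in T^{\leq-1}*M'*T^{\geq1}$, where $M'$ is an iterated extension of objects of $\Sim$ with non-decreasing weights. Hence $M=\pH^0M\cong M'$, which gives a filtration of $M$ with these objects as successive quotients. In particular, a non-zero subobject $N$ of some $P\in\Sim$ contains some $Q\in\Sim$. By (a), the inclusion $Q\to P$ is invertible, so $N=P$. Thus the objects of $\Sim$ are simple, and (i) follows.

(ii) This follows from (b) by induction on the lengths of $M$ and $N$.

(iii) By (ii) and boundedness, the connecting maps $\tau_{>s}M\to(\tau_{\leq s}M)[1]$ vanish. So all truncation triangles split.

Next, let $\epsilon$ be an idempotent endomorphism of $M\in\langle\Sim\rangle$. Using (iii), form the idempotent $\epsilon'=\bigoplus_s\pH^s(\epsilon)[-s]$ of $M$. The map $u=\epsilon\epsilon'+(1-\epsilon)(1-\epsilon')$ induces the identity on all $\pH^sM$, so it is invertible, and it satisfies $\epsilon u=u\epsilon'$. Hence $\im\epsilon\cong\im\epsilon'=\bigoplus_s(\im\pH^s(\epsilon))[-s]$, and $\langle\Sim\rangle$ is closed under summands.

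Finally, $\Sim\subset T(B)$ by definition. Conversely, the motives $R(V)(n)$ defining $T(B)$ lie in $\langle\Sim\rangle$: this is clear in the Tate case, and follows from Lemma \ref{normalization} in the Artin-Tate case. Their summands then lie in $\langle\Sim\rangle$ too, so $T(B)=\langle\Sim\rangle$.
\end{proof}

\section{Mixed Artin-Tate motives}\label{sec:mixed}

This section treats functoriality, the derived category of the heart, and restriction to closed points.

Write $T^{[a,b]}$ for the objects with cohomology in degrees $a,\dots,b$. Suppose that a triangulated functor $\Phi:\DM(B)\to\DM(B')$ sends all generators into $T^{[a,b]}(B')$. This class is closed under summands and extensions. So by Theorem \ref{tstructure}, $\Phi$ maps $T(B)$ to $T(B')$ and $T^0(B)$ to $T^{[a,b]}(B')$. We express these two properties by saying that $\Phi$ has \emph{amplitude} $[a,b]$, and call $\Phi$ \emph{exact} if $a=b=0$. The same applies to contravariant functors; an exact one maps $T^{[a,b]}$ to $T^{[-b,-a]}$. Thus one calculation on generators proves both stability and exactness.

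\begin{theorem}\label{exact}
Let $f:B'\to B$ be a finite map of bases and put $c=\dim B-\dim B'$. Let $j:S'\to S$ be a dense open immersion.
\begin{enumerate}[(i)]
\item The functors $D$, $j^*$, $\eta^*[-1]$ and $f_*$ are exact. For $f_*$ in the Tate case, we assume that $f$ is a closed immersion.
\item The functor $f^*$ has amplitude $[-c,0]$, and $f^!$ has amplitude $[0,c]$.
\item The functors $j_!$ and $j_*$ are exact.
\item The category $T(B)$ is closed under tensor products.
\end{enumerate}
\end{theorem}

The immersion $i$ of a closed point of $S$ is a finite map with $c=1$, so the theorem covers $i_*$, $i^*$ and $i^!$.

\begin{proof}
(i) Each of these functors sends a generator to a generator or to zero. For $D$, which commutes with finite pushforward, we have
\[ D\bigl(h(X)(n)\bigr)\cong h(X)(\dim X-n). \]
This also shows that every generator is the dual of a generator. In view of $f^!D\cong Df^*$ and $j_*D\cong Dj_!$, it is enough to treat $f^*$ in (ii) and $j_!$ in (iii). Both commute with twists.

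(ii) We have $f^*h(X)=R_{B'}(V)[\dim X]$ with $V=X\times_BB'$. If $X$ or $B'$ has dimension zero, then $R_{B'}(V)$ is a sum of generators of weight $0$. So $f^*h(X)$ sits in degree $-\dim X$, and $\dim X\leq c$ in this case. If both have dimension one, then so do all components of $V$. Lemma \ref{normalization} gives a distinguished triangle
\[ C\to f^*h(X)\to R_{B'}(\tilde V)[1] \]
whose outer terms are pure, so $f^*h(X)$ is in the heart. In the Tate case $V_\red$ is $B'$ or a finite set of closed points of $B'$, so $C=0$ and only Tate generators occur.

(iii) Let $h(X')$ be a generator over $S'$. If $\dim X'=0$, then $X'$ is finite over $S$ and $j_!h(X')$ is the corresponding generator over $S$. Otherwise $X'=X\times_SS'$, where $X$ is the normalization of $S$ in the function field of $X'$. With $Z=S\setminus S'$, localization gives a distinguished triangle
\[ R(X\times_SZ)\to j_!h(X')\to h(X) \]
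whose outer terms are sums of generators.

(iv) For the structural map $\phi:X\to B$ of a generator, the projection formula gives $R(X)\otimes M\cong\phi_*\phi^*M$. Now apply (i) and (ii).
\end{proof}

\begin{remark}
Our $t$-structure is the glued one of \cite[Theorem 3.8]{Scholbach}. Indeed, given a generator $G=h(X)(n)$, choose a dense open subscheme of $S$ over which $X$ is \'etale (possibly empty), and let $i$ be its complement. Over that open subscheme, $G$ is one of the objects that \cite[Definition 3.5]{Scholbach} places in degree zero. Moreover $i^*G$ is in degrees $\leq0$ and $i^!G$ is in degrees $\geq0$. So $G$ lies in the glued heart, and the uniqueness in Theorem \ref{tstructure} applies. Over a field, uniqueness likewise recovers the $t$-structures of \cite{Levine,Wildeshaus}.
\end{remark}

\begin{theorem}\label{derived}
The categories $\MTM(S)$ and $\MATM(S)$ have cohomological dimension one. The inclusion of the heart extends to a triangulated equivalence $\Db(T^0(S))\to T(S)$.
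\end{theorem}

\begin{proof}
We follow \cite[Lemmas 2.1, 3.1]{CR}. As in the heart of any $t$-structure, $\Ext^1(M,N)=\Hom(M,N[1])$ for $M,N\in T^0(S)$. By Theorem \ref{tstructure}(ii), the functor $\Ext^1(M,-)$ is therefore right exact, so the Yoneda groups $\Ext^k$ vanish for $k\geq2$. On the other hand, $\Ext^1(\one[1],i_*\one)=\Hom(\one,i_*\one)=\Q$ for any closed point $i$. So the cohomological dimension is exactly one.

The realization functor of Section \ref{sec:motives} induces maps $\Ext^k(M,N)\to\Hom(M,N[k])$. They are bijective for $k=0,1$, and for all other $k$ both sides vanish. By induction on the number of cohomology objects, the functor is fully faithful. Its essential image is then a triangulated subcategory containing $\Sim$, hence equal to $T(S)$.
\end{proof}

\begin{remark}
The sequence \eqref{eq:sequence} explains why ramification does not raise the cohomological dimension. The singular points of $X\times_SY$ only contribute in degree one. A class in degree two would have to come from $\HH^2(\tilde V,n)$, and this group vanishes for all $n$. For $n=1$ it is $\Pic(\tilde V)\otimes\Q$.
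\end{remark}

The next statement is \cite[Proposition 4.6]{Scholbach}. As in the original proof, we pass to a cover over which the motive becomes a Tate motive.

\begin{proposition}\label{points}
For $M\in T(S)$, each of the following conditions is equivalent to $M=0$.
\begin{enumerate}[(i)]
\item $i_\pp^*M=0$ for every closed point $\pp$ of $S$.
\item $i_\pp^!M=0$ for every closed point $\pp$ of $S$.
\item $M\cong\eta_*N$ for some motive $N$ over $F$.
\end{enumerate}
\end{proposition}

\begin{proof}
We have to show that each condition implies $M=0$, and we may work in $\DATM$. The motive $M$ is an iterated extension of shifted summands of finitely many generators $h(X)(n)$. Choose a dense open $U\subset S$ and a connected finite \'etale cover $u:U'\to U$ such that, for each of these $X$, the scheme $X\times_SU'$ is a possibly empty disjoint union of copies of $U'$. Let $M'$ be the pullback of $M$ to $U'$. Since the motives $\one(n)[1]$ are simple, all composition factors of all $\pH^sM'$ are of this form.

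Assume (i) and let $x$ be a closed point of $U'$. Then $x^*M'=0$, so $x^*\pH^sM'=0$ for all $s$ by Theorem \ref{tstructure}(iii). But $x^*[-1]$ sends $\one(n)[1]$ to the simple object $\one(n)$. It therefore sends $\pH^sM'$ to an object of $T^0(x)$ of the same length. Hence $M'=0$. The unit $\one[1]\to u_*\one[1]$ is non-zero, so it is a split monomorphism by Proposition \ref{key}(ii). Thus $M|_U$ is a summand of $M|_U\otimes u_*\one\cong u_*M'=0$. By localization, $M\cong\bigoplus_{\pp\notin U}i_{\pp*}i_\pp^*M=0$.

Under (ii), the same argument works with the second localization triangle and the functor $x^![1]$, which sends $\one(n)[1]$ to $\one(n-1)$. Here $x^!M'=0$ because $U'\to S$ is \'etale. Finally, (iii) implies (ii), since $\eta$ factors through the open complement $j$ of $\pp$ and $i_\pp^!j_*=0$.
\end{proof}

\section{Weights}\label{sec:weights}

The weight filtration is already visible in the composition series of Theorem \ref{tstructure}(i). It remains to compare it with the weights of Bondarko \cite{BondarkoRel} and H\'ebert \cite{Hebert}, and to check strictness.

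\begin{definition}[compare {\cite[Definition 5.1]{Scholbach}}]
Let $\Tw{\leq m}$ be the smallest full subcategory of $T(S)$ that is closed under extensions and summands and contains $R(X)(a)[2a+l]$ for all generators $h(X)$, all $a\in\Z$ and all $l\leq m$. Define $\Tw{\geq m}$ in the same way with $l\geq m$. A \emph{weight truncation triangle} of $M$ at $m$ is a distinguished triangle $A\to M\to A'$ with $A\in\Tw{\leq m}$ and $A'\in\Tw{\geq m+1}$.
\end{definition}

\begin{lemma}\label{factors}
An object $M$ of $T(S)$ lies in $\Tw{\leq m}$ if and only if, for every $s$, all composition factors of $\pH^sM$ have weight $\leq m+s$. The same holds with $\geq$ in place of $\leq$. Moreover, $\Hom(\Tw{\leq m},\Tw{\geq m+1})=0$.
\end{lemma}

\begin{proof}
We have $R(X)(a)[2a+l]=h(X)(a)[l-w]$, where $w$ is the weight of $h(X)(a)$. So $\Tw{\leq m}$ is generated under extensions and summands by the $P[k]$ with $P\in\Sim$ and $w(P)+k\leq m$. These objects satisfy the stated condition. The condition passes to summands, and by the long exact cohomology sequence to extensions. Conversely, $M$ is an iterated extension of the objects $P[-s]$, where $P$ runs through the composition factors of the $\pH^sM$. The proof for $\geq$ is identical.

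If $\Hom(P[k],Q[l])\neq0$ with $P,Q\in\Sim$, then $l-k\leq w(P)-w(Q)$ by Proposition \ref{key}(i). That is, $w(Q)+l\leq w(P)+k$, which gives the last assertion.
\end{proof}

We say that an object of $T^0(S)$ has weights $\leq n$, or $>n$, if it lies in $\Tw{\leq n}$, or $\Tw{\geq n+1}$. By the lemma, these are conditions on its composition factors. Hence they pass to subquotients, and an object satisfying both is zero.

\begin{theorem}\label{weights}
Let $M\in T^0(S)$ and $n\in\Z$.
\begin{enumerate}[(i)]
\item There is a unique subobject $W_nM\subset M$ of weights $\leq n$ such that $M/W_nM$ has weights $>n$. It is the largest subobject of weights $\leq n$. The $W_nM$ form a finite increasing filtration, which is functorial in $M$.
\item Every morphism $u:M\to N$ in $T^0(S)$ is strict: $u(W_nM)=\im u\cap W_nN$.
\item The functors $W_n$ and $\gr^W_n=W_n/W_{n-1}$ are exact, and $\gr_n^WM$ is pure of weight $n$.
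\item Every object of $T(S)$ has a weight truncation triangle at $n$. For $M\in T^0(S)$, one such triangle is $W_nM\to M\to M/W_nM$. For any other one, $A\to M\to A'$, we have $W_nM=\im(\pH^0A\to M)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Take a composition series as in Theorem \ref{tstructure}(i), and let $W_nM$ be its last term of weights $\leq n$. Then $M/W_nM$ has weights $>n$. Any map to $M/W_nM$ from an object of $T^0(S)$ of weights $\leq n$ vanishes, since its image has weights both $\leq n$ and $>n$. This gives maximality, uniqueness and functoriality.

(ii) The object $(\im u\cap W_nN)/u(W_nM)$ is a subquotient of both $W_nN$ and $M/W_nM$, so it is zero.

(iii) Applying (ii) to the two maps in a short exact sequence shows that $W_n$ is exact. By the snake lemma, so is $\gr_n^W$. All composition factors of $\gr^W_nM$ have weight $n$. By property (c) in Section \ref{sec:t}, it is their direct sum.

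(iv) By Theorem \ref{tstructure}(iii), any object of $T(S)$ has the form $\bigoplus_sN_s[-s]$ with $N_s\in T^0(S)$. By Lemma \ref{factors},
\[ \bigoplus_s(W_{n+s}N_s)[-s]\to\bigoplus_sN_s[-s]\to\bigoplus_s(N_s/W_{n+s}N_s)[-s] \]
is a weight truncation triangle at $n$. This proves the first two assertions. For the third, consider the exact sequence $\pH^0A\to M\to\pH^0A'$. By Lemma \ref{factors}, the image of the first map has weights $\leq n$ and its cokernel has weights $>n$. So the image is $W_nM$, by (i).
\end{proof}

This completes the proof of Theorem \ref{main}.

\end{document}
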